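# Short proofs of the main theorems on random C\*-subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the five main theorems of Fima, Oppelmayer and Tao on random C\*-subalgebras. Their rigidity theorem for hyperbolic groups follows from Powers' estimate and a dimension count. Their theorems on C\*-simplicity and on the amenable radical follow from one elementary inequality for the Fourier coefficients of a nuclear subalgebra.

## 1. Introduction

For a unital C\*-algebra $A$, let $\operatorname{Sub}(A)$ be the set of C\*-subalgebras containing $1_A$. It carries the *Wijsman topology*, the coarsest topology making $B\mapsto d(a,B)$ continuous for every $a\in A$.

A countable group $\Gamma$ acts on $\operatorname{Sub}(C_r^*(\Gamma))$ by $sB=\lambda_sB\lambda_s^*$. A *random subalgebra* is a Borel probability measure $\nu$ on this space. It is an *IRA* if it is invariant, *$\mu$-stationary* if $\nu=\sum_s\mu(s)\,s\nu$, and *nuclear* if almost every $B$ is nuclear. We write $\langle\nu\rangle$ for the smallest C\*-subalgebra containing almost every $B$, and $\operatorname{Rad}(\Gamma)$ for the largest amenable normal subgroup.

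Fima, Oppelmayer and Tao [FOT] state five main theorems. We prove all five and keep their lettering.

**Theorem A.** For a unital C\*-algebra $A$, the following are equivalent: $A$ is finite-dimensional; $\operatorname{Sub}(A)$ is compact; $\operatorname{Sub}(A)$ is locally compact.

**Theorem B.** A separable unital C\*-algebra $B$ is exact if and only if it is the Wijsman limit of a sequence of nuclear $B_n\in\operatorname{Sub}(A)$, for some separable unital $A\supseteq B$.

**Theorem C.** If $\Gamma$ is a torsion-free non-amenable hyperbolic group, then every IRA of $C_r^*(\Gamma)$ is the image of an invariant random subgroup under $H\mapsto C_r^*(H)$.

**Theorem D.** $C_r^*(\Gamma)$ is simple if and only if, for some $\mu\in\operatorname{Prob}(\Gamma)$, the only nuclear $\mu$-stationary random subalgebra is $\delta_{\mathbb C1}$. In that case $\mu$ can be chosen symmetric and of full support.

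**Theorem E.**

1. $C_r^*(\operatorname{Rad}(\Gamma))$ is the largest invariant nuclear unital C\*-subalgebra of $C_r^*(\Gamma)$.
2. Every nuclear IRA $\nu$ satisfies $\langle\nu\rangle\subseteq C_r^*(\operatorname{Rad}(\Gamma))$. In particular, $\Gamma$ is amenable if $\langle\nu\rangle=C_r^*(\Gamma)$.
3. $\operatorname{Rad}(\Gamma)$ is trivial if and only if $\delta_{\mathbb C1}$ is the only nuclear IRA.

### Previous proofs

For Dirac measures, Theorem C is due to Amrutam and Jiang [AJ], and that case has been extended to many more groups in [AKP]. A von Neumann analogue of Theorem C is proved in [AGHJ]. It does not directly give Theorem C, since $B''$ does not determine $B$.

To my knowledge, the only proof of Theorem C is that of [FOT]. It uses recurrence and the averaging theorem of [AJ] to show that $B$ is stable under the expectations onto maximal cyclic subgroups. It then extracts group elements from $B$. This second stage uses the Abbott–Dahmani theorem on free subgroups [AD], a free-group lemma from [AJ], and a second recurrence argument inside an algebra of sequences asymptotic to $B$.

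Theorem E extends results for subgroups [BDL] and for von Neumann subalgebras [AHO]. To prove D and E, [FOT] pass to bicommutants, use their amenability, and construct a state through weak containment of correspondences. They then apply the theorems of Hartman–Kalantar [HK] and Alpeev on stationary states, and the classification of traces in [BKKO].

### What is new

* **Theorem C.** We replace the second stage by an exact computation inside $B$ (Proposition 3). As in [AJ, FOT], we multiply two elements and project onto a centraliser. The new point is to choose the second factor by a dimension count. This removes all the ingredients of the second stage listed above.
* **Theorems D and E.** We replace the passage through von Neumann algebras by a direct inequality (Lemma 4). The averaging arguments then apply without any theory of traces or stationary states. We prove them in full and assume no result on C\*-simplicity.
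* **Theorems A and B.** Here the gain is smaller. We follow the ideas of [FOT], but dispense with the distance formulas of Pełczyński and Rieffel. Theorem B still uses Kirchberg's embedding theorem.

No result of [FOT] is used.

## 2. Preliminaries

In Sections 2–4, $A=C_r^*(\Gamma)$. An element $a\in A$ is determined by its coefficients $\hat a(g)=\langle a\delta_e,\delta_g\rangle$. We write $\operatorname{supp}a$ for the support of $\hat a$, and $\tau(a)=\hat a(e)$ for the canonical faithful trace. The conditional expectation $E_H:A\to C_r^*(H)$ restricts $\hat a$ to the subgroup $H$.

For $B\in\operatorname{Sub}(A)$, put
$$w_B(g)=\sup\{|\hat b(g)|:b\in B,\ \|b\|\le1\}\in[0,1].$$
Then $w_{sB}(g)=w_B(s^{-1}gs)$, and $B\subseteq C_r^*(H)$ if and only if $w_B$ vanishes off $H$. For $r\geq 0$, the condition $w_B(g)>r$ is open in $B$, since it says that $B$ meets the open set $\{a:|\hat a(g)|>r\|a\|\}$.

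Countably many functions $d(a,\cdot)$ generate the topology of $\operatorname{Sub}(A)$, so this space is separable and metrisable. The equivariant maps
$$H\mapsto C_r^*(H),\qquad B\mapsto H_B=\{g:\lambda_g\in B\}$$
between subgroups and subalgebras are Borel. Indeed, $d(a,C_r^*(H))<r$ is witnessed by finitely many elements of $H$, and $\lambda_g\in B$ is a closed condition.

For $m\in\operatorname{Prob}(\Gamma)$, define the contraction
$$T_m(a)=\sum_s m(s)\lambda_s^*a\lambda_s.$$
Suppose that $\Gamma$ acts on a non-empty set $X$. We say that $m$ *pushes $X$ into $U$ up to $\varepsilon$* if
$$m\{s:sx\notin U\}\le\varepsilon\quad\text{for every }x\in X.$$

**Lemma 1** (Powers' estimate [Po]). *If $m$ pushes $X$ into $U$ up to $\varepsilon$ and $gU\cap U=\emptyset$, then $\|T_m(\lambda_g)\|\le2\sqrt\varepsilon$.*

*Proof.* Fix $x_0\in X$, and let $P_s$ be the projection of $\ell^2(\Gamma)$ onto $\ell^2\{t:stx_0\notin U\}$. The two hypotheses give
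$$\sum_s m(s)P_s\le\varepsilon,\qquad (1-P_s)\lambda_{s^{-1}gs}(1-P_s)=0.$$
By the second, unit vectors $\xi,\eta$ satisfy $|\langle\lambda_{s^{-1}gs}\xi,\eta\rangle|\le\|P_s\xi\|+\|P_s\eta\|$. Average over $s$ and apply Cauchy–Schwarz. ∎

## 3. Proof of Theorem C

Let $\Gamma$ be torsion-free, non-amenable and hyperbolic, with Gromov boundary $X$. We use two textbook facts [GH, Chapter 8].

* **(H1)** Each $g\ne e$ lies in a unique maximal cyclic subgroup $C(g)\cong\mathbb Z$, which is its centraliser.
* **(H2)** Each maximal cyclic subgroup $C$ fixes a two-point set $\Lambda_C\subset X$ and is the stabiliser of each of the two points. If $U\supseteq\Lambda_C$ is open, then $c(X\setminus U)\subseteq U$ for all but finitely many $c\in C$.

Distinct maximal cyclic subgroups therefore intersect trivially. Each such $C$ is its own normaliser: if $s\neq e$ normalises $C$, then $s^2$ centralises $C$, so $s\in C(s^2)=C$. Comparing stabilisers gives
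$$s\Lambda_C\cap\Lambda_C=\emptyset\qquad(s\notin C).\tag{1}$$

As in [FOT], following Glasner and Lederle, call $B$ a *boomerang* if, for every $s\in\Gamma$, each neighbourhood of $B$ contains $s^nB$ for infinitely many $n\ge1$. Part (a) of the next lemma is the averaging step of [AJ, FOT].

**Lemma 2.** *Let $B$ be a boomerang and $C$ a maximal cyclic subgroup. Then:*

*(a) $E_C(B)\subseteq B$;*

*(b) if $B\subseteq C_r^*(C)$, then $B=\mathbb C1$.*

*Proof.* (a) Let $b\in B$ and $\varepsilon>0$. Choose a finitely supported $a$ with $\|a-b\|<\varepsilon$. Since $d(\lambda_c^*a\lambda_c,B)=d(a,cB)$, the set
$$R=\{c\in C:d(\lambda_c^*a\lambda_c,B)<\varepsilon\}$$
is infinite. By (1), there is an open $U\supseteq\Lambda_C$ with $gU\cap U=\emptyset$ for all $g\in\operatorname{supp}a\setminus C$.

Given $k$, use (H2) to choose distinct $c_1,\dots,c_k\in R$ with $c_jc_i^{-1}(X\setminus U)\subseteq U$ for $i<j$. For each $x$, at most one $c_ix$ lies outside $U$. So the uniform measure $m$ on the $c_i$ pushes $X$ into $U$ up to $1/k$. Since $T_m$ fixes $E_C(a)$, Lemma 1 gives
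$$\|T_m(a)-E_C(a)\|\le2\|\hat a\|_1/\sqrt k.$$
By convexity, $d(T_m(a),B)<\varepsilon$. Letting $k\to\infty$ gives $d(E_C(b),B)\le2\varepsilon$. Hence $E_C(b)\in B$.

(b) Otherwise $w_B(g)>0$ for some $g\in C\setminus\{e\}$. Pick $s\notin C$. For some $n\ge1$ we have $w_{s^nB}(g)>0$, so $g\in s^nCs^{-n}$. Then $s^n$ normalises $C$, and $s\in C(s^n)=C$, a contradiction. ∎

The next proposition assumes neither invariance nor recurrence.

**Proposition 3.** *Suppose that $B\in\operatorname{Sub}(A)$ satisfies $E_C(B)\subseteq B$ and $B\not\subseteq C_r^*(C)$ for every maximal cyclic subgroup $C$. Then $B=C_r^*(H_B)$.*

*Proof.* It suffices to show that $\lambda_g\in B$ whenever $g\ne e$ and $w_B(g)>0$. Put $C=C(g)$. Applying $E_C$, we find $x\in B\cap C_r^*(C)$ with $\hat x(g)=1$.

Since $B\not\subseteq C_r^*(C)$, we find in the same way a maximal cyclic subgroup $D\ne C$ with $B\cap C_r^*(D)\ne\mathbb C1$. This algebra is infinite-dimensional. Indeed, $C_r^*(D)$ is the algebra of continuous functions on the circle, where the powers of any non-constant function are linearly independent.

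There is an open $U\supseteq\Lambda_D$ whose translates $cU$, $c\in C$, are pairwise disjoint. To see this, start with disjoint open sets $U\supseteq\Lambda_D$ and $V\supseteq\Lambda_C$. By (H2), $cU\subseteq V$ for all but finitely many $c\in C$. By (1), we can shrink $U$ so that $cU\cap U=\emptyset$ for the remaining $c\ne e$.

Only finitely many $d\in D$ fail to satisfy
$$d(X\setminus U)\subseteq U.\tag{2}$$
Vanishing of the coefficients at these elements imposes finitely many linear conditions. Hence there is a non-zero $y\in B\cap C_r^*(D)$ such that every $d\in\operatorname{supp}y$ satisfies (2). In particular $e\notin\operatorname{supp}y$. Rescale $y$ so that $\hat y(h)=1$ for some $h$.

Let $Z=C(gh)$. Since $gh\notin D$, we have $Z\cap D=\{e\}$. We claim that
$$c\in C,\quad d\in\operatorname{supp}y,\quad cd\in Z\quad\Longrightarrow\quad c=g,\ d=h.$$
First, $c\ne e$ because $d\notin Z$. Thus $cd$ maps $X\setminus U$ into $cU\subseteq X\setminus U$. Likewise $gh$ maps $X\setminus U$ into $gU\subseteq X\setminus U$. The element $(cd)(gh)=(gh)(cd)$ therefore maps the non-empty set $X\setminus U$ into $cU\cap gU$. This forces $c=g$. Then $h^{-1}d=(gh)^{-1}(gd)\in Z\cap D$, so $d=h$.

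The claim says that $E_Z(xy)=\lambda_{gh}$, so $\lambda_{gh}\in B$. Finally, $\lambda_hy^*$ is supported in $D$ and has trace $1$. Since $C\cap D=\{e\}$,
$$\lambda_g=\lambda_gE_C(\lambda_hy^*)=E_C(\lambda_{gh}y^*)\in B.\qquad∎$$

**Proof of Theorem C.** Let $\nu$ be an IRA. Apply Poincaré recurrence to each $s\in\Gamma$ and each member of a countable base of $\operatorname{Sub}(A)$. This shows that almost every $B$ is a boomerang. By Lemma 2 and Proposition 3, every boomerang $B$ equals $C_r^*(H_B)$, the case $B=\mathbb C1$ being trivial. The law of $H_B$ is the required invariant random subgroup. ∎

## 4. Proofs of Theorems D and E

Now $\Gamma$ is any countable group. The following inequality adapts Lance's argument [La] that nuclearity of $C_r^*(\Gamma)$ implies amenability.

**Lemma 4.** *If $B\in\operatorname{Sub}(A)$ is nuclear and $p\in\operatorname{Prob}(\Gamma)$, then*
$$\sum_gp(g)\,w_B(g)\le\Big\|\sum_gp(g)\lambda_g\Big\|.$$

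*Proof.* The right regular representation $\rho_g\delta_t=\delta_{tg^{-1}}$ commutes with $B$, and $\hat b(g)=\langle b\rho_g\delta_e,\delta_e\rangle$. For any contractions $b_g\in B$,
$$\Big|\sum_gp(g)\hat b_g(g)\Big|\le\Big\|\sum_gp(g)b_g\rho_g\Big\|\le\Big\|\sum_gp(g)b_g\otimes\rho_g\Big\|_{\min}\le\Big\|\sum_gp(g)\rho_g\Big\|.$$
The second inequality holds because the maximal and minimal tensor norms agree when one factor is nuclear. The third follows from the pointwise bound
$$\Big\|\sum_gp(g)b_g\xi(tg)\Big\|\le\sum_gp(g)\|\xi(tg)\|,\qquad \xi\in\ell^2(\Gamma;\ell^2(\Gamma)).$$
Take the supremum over the $b_g$, and use that $\rho$ is unitarily equivalent to $\lambda$. ∎

For a nuclear random subalgebra $\nu$, put $W(g)=\int w_B(g)\,d\nu(B)$. Integrating Lemma 4 gives, for every $m\in\operatorname{Prob}(\Gamma)$,
$$(S_mW)(g):=\sum_sm(s)W(s^{-1}gs)\le\|T_m(\lambda_g)\|.\tag{3}$$
If $\nu$ is $m$-stationary, then $S_mW=W$.

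To make the right side of (3) small, we use Furstenberg's classical construction of a boundary (see [Gl, BKKO]). Its connection with averaging is due to Haagerup [Ha] and Kennedy [Ke].

**Lemma 5.** *There is an action of $\Gamma$ on a non-empty compact Hausdorff space $X$, with amenable stabilisers, that has the following property. For every non-empty open $U\subseteq X$ and $\varepsilon>0$, some finitely supported $m$ pushes $X$ into $U$ up to $\varepsilon$.*

*Proof.* By Zorn's lemma, choose a minimal non-empty compact convex invariant set $Q$ of means on $\Gamma$. Let $X$ be the closure of its set of extreme points. A subgroup fixing a mean on $\Gamma$ is amenable, so all stabilisers are amenable.

Choose an extreme point $z\in U$ and a continuous $f:X\to[0,1]$ with $f(z)=0$ and $f=1$ off $U$. Let $\eta$ be a Radon probability measure on $X$, with barycentre $\beta$. By minimality, the closed convex hull of $\Gamma\beta$ is $Q$. Milman's converse to the Krein–Milman theorem gives $z\in\overline{\Gamma\beta}$. Hence $\overline{\Gamma\eta}$ contains a measure with barycentre $z$. That measure is $\delta_z$, since $z$ is extreme. Therefore
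$$\inf_s\int f(sx)\,d\eta(x)=0\quad\text{for every }\eta.$$

It follows that the convex hull of the functions $f\circ s$ meets the open convex set $\{h\in C(X,\mathbb R):\max h<\varepsilon\}$. Otherwise Hahn–Banach would give a probability measure $\eta$ with $\int f\circ s\,d\eta\ge\varepsilon$ for all $s$. So some finitely supported $m$ satisfies $\sum_sm(s)f(sx)<\varepsilon$ for all $x$. ∎

Fix this $X$. If every element of a finite set $F$ moves a point $x$, then some neighbourhood $U$ of $x$ has $gU\cap U=\emptyset$ for all $g\in F$. Lemmas 1 and 5 give:

**(∗)** *If $F\subseteq\Gamma\setminus\Gamma_x$ is finite and $\varepsilon>0$, then some finitely supported $m$ satisfies $\|T_m(\lambda_g)\|\le\varepsilon$ for all $g\in F$.*

We may take $m$ symmetric, with support containing any prescribed finite set. Indeed, $T_{m*m'}=T_{m'}T_m$, so we can replace $m$ by $m*u*\check m$. Here $\check m(s)=m(s^{-1})$ and $u$ is uniform on a sufficiently large finite symmetric set.

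### Proof of Theorem E

Let $\nu$ be a nuclear IRA and $g\notin\operatorname{Rad}(\Gamma)$. The kernel of the action on $X$ is amenable and normal, so $g$ moves some point. By invariance, (3) and (∗),
$$W(g)\le\inf_m\|T_m(\lambda_g)\|=0.$$
Thus $w_B$ vanishes off $\operatorname{Rad}(\Gamma)$ for almost every $B$, which proves part 2. Since $C_r^*(\operatorname{Rad}(\Gamma))$ is itself nuclear and invariant, parts 1 and 3 follow by considering Dirac measures. ∎

### Proof of Theorem D

We show that both conditions of the theorem hold if some point of $X$ has trivial stabiliser, and that both fail otherwise. The arguments about simplicity come from [Po, KK, BKKO], and the constructions of measures follow [HK].

**Case 1: some stabiliser is trivial.** Then (∗) applies to every finite $F\subseteq\Gamma\setminus\{e\}$.

A non-zero ideal of $A$ contains an element $a$ with $\tau(a)=1$. Approximating $a-1$ by a finitely supported element of trace zero, we find a finitely supported $m$ with $\|T_m(a)-1\|<1$. The ideal then contains an invertible element. So $A$ is simple.

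Write $\Gamma\setminus\{e\}$ as an increasing union of finite sets $G_k$, $k\geq1$. We define $F_k$ and $m_k$ inductively. Let $F_k$ consist of the elements $s^{-1}gs$, where $g\in G_k$ and $s$ is a product of at most $4^k$ elements of $\bigcup_{j<k}\operatorname{supp}m_j$. The empty product is allowed. Choose a symmetric finitely supported $m_k$, with support containing $G_k\cup\{e\}$, such that
$$\|T_{m_k}(\lambda_g)\|\le1/k\qquad(g\in F_k).$$
The sets $F_k$ increase, and $\mu=\sum_{k\ge1}2^{-k}m_k$ is symmetric with full support.

Let $\nu$ be nuclear and $\mu$-stationary, so that $W=\sum_j2^{-j}S_{m_j}W$. Fix $k$ and put $L=\sum_{j<k}2^{-j}S_{m_j}$. This is a positive operator with $L1=1-2^{1-k}$. By (3), $S_{m_j}W\le1/k$ on $F_k$ for all $j\ge k$. Hence
$$W-\tfrac1k\le L\big(W-\tfrac1k\big)\quad\text{on }F_k.$$
By the definition of $F_k$, we can iterate this inequality $4^k$ times at any $g\in G_k$. Since $W\le1$, we obtain
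$$W(g)\le\tfrac1k+(1-2^{1-k})^{4^k}.$$
Letting $k\to\infty$ gives $W(g)=0$ for all $g\ne e$. Thus $\nu=\delta_{\mathbb C1}$.

**Case 2: no stabiliser is trivial.** By Baire's theorem, some $g\ne e$ fixes a non-empty open set $U$ pointwise. Let $m$ push $X$ into $U$ up to $1/9$.

Let $\pi$ be the permutation representation on $\ell^2(\Gamma x_0)$, for some $x_0\in X$. It extends to $A$ because $\Gamma_{x_0}$ is amenable. Let $P_s$ project onto $\ell^2\{x\in\Gamma x_0:sx\notin U\}$. Since $s^{-1}gs$ fixes $x$ whenever $sx\in U$, we have
$$\|\pi(\lambda_{s^{-1}gs}-1)\xi\|\le2\|P_s\xi\|.$$
Averaging as in Lemma 1 gives $\|\pi(T_m(\lambda_g)-1)\|\le2/3$. But $T_m(\lambda_g)-1$ has trace $-1$, hence norm at least $1$. So $\pi$ is not injective, and $A$ is not simple.

Given any $\mu$, the Markov–Kakutani theorem provides a $\mu$-stationary Radon probability measure on $X$. Push it forward by the equivariant Borel map $x\mapsto C_r^*(\Gamma_x)$. The result is $\mu$-stationary and is carried by the Borel set
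$$\{B:B=C_r^*(H_B),\ H_B\text{ is amenable and non-trivial}\}.$$
It is therefore nuclear and different from $\delta_{\mathbb C1}$. ∎

### Two refinements

The body of [FOT] contains two refinements of Theorems D and E. The same proofs give both.

*Amenable von Neumann algebras.* Lemma 4 uses only that multiplication on $B\odot C^*(\rho(\Gamma))$ is contractive for the minimal norm. By the theorems of Connes and Effros–Lance (see [BO]), multiplication on $N\odot N'$ has this property for every amenable von Neumann algebra $N$. So "$B$ is nuclear" may be replaced by "$B''$ is amenable" in D and E.

The proofs also apply to amenable random von Neumann subalgebras $N$ of $L(\Gamma)$. Here $w_N(g)$ is the norm of a normal functional restricted to $N$, so it is continuous for the Effros–Maréchal topology. In Case 2, use the continuous map $H\mapsto L(H)$ of [AHO].

*Other measures $\mu$.* The uniqueness conclusion of Theorem D holds for every $\mu$ for which $\tau$ is the only state $\varphi$ with $\varphi\circ T_\mu=\varphi$. To see this, put $M_n=\frac1n\sum_{i=1}^n\mu^{*i}$. For any states $\varphi_n$, every weak\* cluster point of $\varphi_n\circ T_{M_n}$ is $T_\mu$-invariant, hence equals $\tau$. Thus $\|T_{M_n}(\lambda_g)\|\to0$ for $g\ne e$. For a $\mu$-stationary $\nu$, (3) then gives $W(g)=0$.

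## 5. Proofs of Theorems A and B

### Proof of Theorem A

Suppose that $A$ is finite-dimensional. Fix an inner product on $A$, and let $P_B$ be the orthogonal projection onto $B$. The projections $P_B$, $B\in\operatorname{Sub}(A)$, form a closed bounded set. Moreover,
$$d(a,B)=\min\{\|a-P_Bz\|:\|z\|\le2\|a\|\}$$
is continuous in $P_B$. So $\operatorname{Sub}(A)$ is compact, hence locally compact.

Suppose that $A$ is infinite-dimensional. It is standard that $A$ then has a self-adjoint element with infinite spectrum. So some $D\in\operatorname{Sub}(A)$ is isomorphic to $C(Y)$, where $Y\subset\mathbb R$ is compact and has a non-isolated point $q$. Assume that $D$ has a compact neighbourhood $K$.

For a neighbourhood $V$ of $q$ in $Y$, let $D_V$ consist of the functions constant on $V$. As $V$ shrinks, these algebras increase and have dense union in $D$. Thus $d(a,D_V)\downarrow d(a,D)$ for all $a\in A$. We can therefore fix $V$ such that $K$ contains every C\*-algebra between $D_V$ and $D$.

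Choose distinct $p,r\in V\setminus\{q\}$ and a sequence $y_n\to q$ in $V\setminus\{p,q,r\}$. The algebras
$$B_n=\{f\in D:f(p)=f(q),\ f(r)=f(y_n)\}$$
lie in $K$, so they have a cluster point $B$. Since $d(\cdot,B_n)\ge d(\cdot,D)$, we have $B\subseteq D$. For $f\in D$,
$$2d(f,B_n)\ge\max\{|f(p)-f(q)|,\ |f(r)-f(y_n)|\}.$$
So every $f\in B$ satisfies $f(p)=f(q)=f(r)$.

Take $h\in D$ vanishing near $q$, with $h(p)=-2$ and $h(r)=2$. Then $d(h,B)\ge2$. Choose $k_n\in D$ of norm one, equal to $1$ at $p,y_n$ and to $-1$ at $q,r$. For large $n$ we have $h+k_n\in B_n$. Hence $d(h,B)\le1$, a contradiction. ∎

### Proof of Theorem B

Suppose that nuclear algebras $B_n$ converge to $B$ inside $A\subseteq\mathcal B(\mathcal H)$. Let $F\subset B$ be finite and $\varepsilon>0$. For some $n$, each $b\in F$ is within $\varepsilon$ of an element $b'\in B_n$. Choose completely positive contractions $\phi:B_n\to M_k(\mathbb C)$ and $\psi:M_k(\mathbb C)\to B_n$ with $\|\psi\phi(b')-b'\|<\varepsilon$ for these $b'$. Extend $\phi$ to $A$ by Arveson's theorem. Then $\|\psi\phi(b)-b\|<3\varepsilon$ on $F$. So the inclusion $B\subseteq\mathcal B(\mathcal H)$ is nuclear, which means that $B$ is exact.

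Conversely, Kirchberg's theorem says that a separable unital exact C\*-algebra $B$ embeds unitally in the nuclear algebra $\mathcal O_2$ [KP, Theorem 2.8]. Let $A$ be the full free product of copies $D_1,D_2,\dots$ of $\mathcal O_2$, amalgamated over $B$. It is separable, and the folding map $A\to\mathcal O_2$ shows that each $D_n$ embeds in $A$. We show that $D_n\to B$. Since $B\subseteq D_n$, by density it suffices to prove
$$d(y,D_n)\ge d(y,B)\qquad\text{for }y\in C^*(D_1,\dots,D_{n-1}).$$

We use the reflection argument behind Rieffel's distance formula. Hahn–Banach gives a functional of norm at most one on $A$ that vanishes on $B$ and takes the value $d(y,B)$ at $y$. Write it as $\langle\pi(\cdot)\xi,\eta\rangle$, with $\pi$ a unital representation and $\|\xi\|,\|\eta\|\le1$. Let $u$ equal $1$ on $\overline{\pi(B)\xi}$ and $-1$ on its orthogonal complement. Then $u$ commutes with $\pi(B)$, $u\xi=\xi$ and $u\eta=-\eta$.

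By universality, there is a representation $\sigma$ of $A$ equal to $\pi$ on $D_n$ and to $u\pi(\cdot)u$ on every other $D_j$. For $z\in D_n$,
$$2\|y-z\|\ge|\langle(\pi-\sigma)(y-z)\xi,\eta\rangle|=|\langle(\pi(y)-u\pi(y)u)\xi,\eta\rangle|=2d(y,B).\qquad∎$$
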